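\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\QSys}{\operatorname{QSys}}
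\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Separable algebras in arbitrary $C^*$-tensor categories]{Separable algebras in arbitrary $C^*$-tensor categories and Q-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an associative algebra in an arbitrary $C^*$-tensor category is equivalent to a special $C^*$-Frobenius algebra if and only if it is separable. The category need not be rigid or semisimple, its tensor unit is arbitrary, and the algebra need not have a unit. This removes the remaining hypotheses from the theorems of Carpi, Gaudio, Giorgetti and Hillier and of Giorgetti, Yuan and Zhao, and settles a problem raised by the latter authors. The equivalence is canonical and its condition number is polynomially bounded. Furthermore, we describe all the unitarizations of a separable algebra and show that they form a contractible space. As applications, we identify the Q-system completion of a $C^*$-2-category with its algebraic idempotent completion, and we unitarize every tensor functor from a unitary fusion category to any $C^*$-tensor category.
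\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An algebra in a tensor category $\cC$ consists of an object $X$ and an associative multiplication $m:X\otimes X\to X$. It is called separable if $m$ has a right inverse which is a morphism of bimodules. Over $\C$, the separable unital algebras are the finite direct sums of matrix algebras, so they are exactly the algebras isomorphic to finite dimensional $C^*$-algebras. When $\cC$ is a $C^*$-tensor category, the role of the latter is played by Q-systems \cite{Lon94,LR97,BKLR15}. These are the unital algebras for which the adjoint $m^*$ is such a right inverse. They describe finite index extensions of factors, of conformal nets and of $C^*$-algebras \cite{LR95,CHJP22}.

Separability makes no reference to the involution, and it is natural to ask whether every separable algebra is equivalent to a Q-system. For $\cC$ with simple tensor unit, Carpi, Gaudio, Giorgetti and Hillier proved that a haploid algebra is equivalent to a Q-system if and only if it is rigid \cite[Theorem 3.2]{CGGH23}. Starting from this theorem, Giorgetti, Yuan and Zhao unitarized all separable unital algebras in multitensor $C^*$-categories, namely in rigid $C^*$-tensor categories with $\End(\id_\cC)$ finite dimensional \cite[Theorem 4.13]{GYZ24}. Another proof in the multifusion case is given in \cite{CFHPS24}.

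In all these results the category generated by $X$ is semisimple, and the proofs rest on the Perron--Frobenius theorem in finite dimensions. This excludes, for instance, the correspondences over a $C^*$-algebra with infinite dimensional center, and the categories with non-simple unit studied in \cite{Zit07}. It also excludes the objects not known in advance to be rigid. The extension to non-semisimple $C^*$-tensor categories is raised as a problem at the end of the introduction of \cite{GYZ24}, where it is suggested that an argument internal to $\End(X)$ would be needed.

In this paper we solve this problem with no hypothesis on $\cC$. We prove that \emph{an algebra in any $C^*$-tensor category, with or without unit, is equivalent to a special $C^*$-Frobenius algebra if and only if it is separable}, cf.\ Theorem \ref{theo:main}. The equivalence is given by a strictly positive $S\in\End(X)$ constructed from $m$ alone, and
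$$\|S\|\,\|S^{-1}\|\leq(\|m\|\,\|\delta\|)^{17}$$
for every bimodule right inverse $\delta$ of $m$. In the unital case, the rigidity of $X$ is part of the conclusion. The non-unital case covers the condensation algebras of \cite{GJF19}. We then find all the unitarizations of a separable algebra, and show that they form a contractible space, cf.\ Theorem \ref{theo:uniqueness}. This extends the uniqueness theorem for haploid Q-systems \cite[Theorem 3.9]{CGGH23}.

We now describe the proof. From \cite{CGGH23} we take the reduction to the equation $T\ast T=T$, where $P\ast Q=m(P\otimes Q)m^*$ is the convolution on $\End(X)$, and the idea of solving it by Perron--Frobenius theory. There are two new difficulties. The algebra $\End(X)$ can be infinite dimensional. Moreover, the Perron--Frobenius eigenvalue is a function on the spectrum of the center $\fZ$ of the algebra, and $\fZ$ is not in general a $*$-subalgebra of $\End(X)$. We first show that $\fZ$ is isomorphic to some $C(\Omega)$, by an argument close in spirit to \cite{MP16}. The main step is then a Harnack type inequality for the \emph{two-sided} convolution $P\mapsto\one_X\ast P\ast\one_X$, with constants uniform over $\Omega$. It replaces compactness, and allows us to conclude by the classical contraction method of Doeblin and Birkhoff, see \cite{Bir57}.

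We give three applications. The first is a criterion which replaces the rigidity condition of \cite{CGGH23} for non-haploid algebras: if $\End(\id_\cC)$ is finite dimensional, a unital algebra is equivalent to a Q-system if and only if $X$ is rigid and there are no non-zero nilpotent ideals, cf.\ Theorem \ref{theo:wedderburn}. The second identifies the Q-system completion \cite{CHJP22} of a $C^*$-2-category with its idempotent completion \cite{DR18}, cf.\ Corollary \ref{cor:completion}. The third says that every tensor functor from a unitary fusion category to an arbitrary $C^*$-tensor category can be made unitary, cf.\ Theorem \ref{theo:functors}. This contains Reutter's theorem on tensor equivalences \cite[Theorem 1]{Reu23} and the unitarizability of module categories \cite[Corollary 3.8]{CGGH23}.

The paper is organized as follows. In Section \ref{sec:prelim} we fix the terminology. Section \ref{sec:main} contains the main theorem, Section \ref{sec:uniqueness} the description of all unitarizations, and Section \ref{sec:applications} the applications. In the appendix we prove the result on commutative subalgebras of $C^*$-algebras which is used to identify $\fZ$.

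\section{Preliminaries on algebras in $C^*$-tensor categories}\label{sec:prelim}

Throughout, $\cC$ is a \textbf{$C^*$-tensor category} \cite{GLR85,LR97}, namely a $C^*$-category with a bilinear tensor product such that $(f\otimes g)^*=f^*\otimes g^*$, and with unitary associator and unitors. We suppress the latter by coherence. Unless otherwise stated, nothing is assumed about the tensor unit $\id_\cC$, nor about the existence of duals, direct sums or subobjects. Recall that $\|f\otimes g\|\leq\|f\|\|g\|$, and that tensor products of positive morphisms are positive. An element of a unital $C^*$-algebra is \emph{strictly positive} if it is positive and invertible. We write $\one_Y$ for the identity of an object $Y$, and simply $\one$ for $\one_X$.

\begin{defin}
An \textbf{algebra} in $\cC$ is a pair $A=(X,m)$, where $m:X\otimes X\to X$ satisfies $m(m\otimes\one)=m(\one\otimes m)$. It is \textbf{unital} if there is $\iota:\id_\cC\to X$ with $m(\iota\otimes\one)=\one=m(\one\otimes\iota)$, and \textbf{haploid} if in addition $\Hom(\id_\cC,X)=\C\iota$. An \textbf{equivalence} from an algebra $(Y,n)$ to $(X,m)$ is an isomorphism $S:Y\to X$ with $Sn=m(S\otimes S)$.
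\end{defin}

Equivalences preserve units. If $S\in\End(X)$ is invertible, we put
$$A_S:=(X,m_S),\qquad m_S:=S^{-1}m(S\otimes S),$$
so that $S$ is an equivalence from $A_S$ to $A$.

\begin{defin}
A \textbf{separability morphism} for $A$ is a morphism $\delta:X\to X\otimes X$ such that
\begin{equation}\label{eq:sep}
m\delta=\one,\qquad (m\otimes\one)(\one\otimes\delta)=\delta m=(\one\otimes m)(\delta\otimes\one).
\end{equation}
The algebra $A$ is \textbf{separable} if it has one. It is a \textbf{special $C^*$-Frobenius algebra} if $m^*$ is one. A \textbf{Q-system} is a unital special $C^*$-Frobenius algebra.
\end{defin}

Separability is invariant under equivalence. Our normalization $mm^*=\one$ is that of \cite{CHJP22,GYZ24}. In \cite{CGGH23} the morphism $mm^*$ may be any positive scalar, which makes no difference up to equivalence.

The \textbf{convolution} on the $C^*$-algebra $\fA:=\End(X)$ is defined by
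$$P\ast Q:=m(P\otimes Q)m^*.$$
It is bilinear, bounded and associative. Moreover, $(P\ast Q)^*=P^*\ast Q^*$, and the convolution of positive elements is positive. For invertible $S\in\fA$ and $T:=SS^*$ we have
\begin{equation}\label{eq:idempotent}
m_Sm_S^*=\one\quad\Longleftrightarrow\quad T\ast T=T.
\end{equation}

For unital algebras, the following lemma goes back to \cite{LR97}, see also \cite[Lemmas 3.7 and 3.23]{BKLR15}. We give a proof which also covers the non-unital case.

\begin{lem}\label{lem:frobenius}
Let $A=(X,m)$ be an algebra with $mm^*=\one$, and let $\ell:X\otimes Y\to Y$ be a left action of $A$ with $\ell\ell^*=\one_Y$. Assume either that $A$ and the action are unital, or that $A$ is separable and $(Y,\ell)=(X,m)$. Then
$$(m\otimes\one_Y)(\one\otimes\ell^*)=\ell^*\ell=(\one\otimes\ell)(m^*\otimes\one_Y).$$
In particular, a unital or separable algebra with $mm^*=\one$ is special $C^*$-Frobenius.
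\end{lem}

\begin{proof}
Put $F_Y:=(m\otimes\one_Y)(\one\otimes\ell^*)$, so that $\|F_Y\|\leq1$. The adjoint of the module law gives $F_Y\ell^*=\ell^*$, and associativity gives $F_Y(m\otimes\one_Y)=(m\otimes\one_Y)(\one\otimes F_Y)$. Hence
$$F_Y^2=(m\otimes\one_Y)(\one\otimes F_Y\ell^*)=F_Y.$$
A contractive idempotent is self-adjoint, so $F_Y=(\one\otimes\ell)(m^*\otimes\one_Y)$. The same argument shows that $F_X:=(m\otimes\one)(\one\otimes m^*)$ is self-adjoint. Therefore,
\begin{align*}
F_Y(m\otimes\one_Y)&=(m\otimes\ell)(\one\otimes m^*\otimes\one_Y)=(\one\otimes\ell)(F_X\otimes\one_Y)\\
&=(\one\otimes\ell)(F_X^*\otimes\one_Y)=F_Y(\one\otimes\ell).
\end{align*}
Compose on the right with $\iota\otimes\one\otimes\one_Y$ in the unital case, and with $\delta\otimes\one$ in the separable case. We get $F_Y=G\ell$, with $G=F_Y(\iota\otimes\one_Y)$ and $G=F_Y\delta$ respectively. Finally, $G=G\ell\ell^*=F_Y\ell^*=\ell^*$.
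\end{proof}

\section{From separable algebras to Q-systems}\label{sec:main}

In this section we prove our main result.

\begin{theo}\label{theo:main}
Let $\cC$ be any $C^*$-tensor category, and let $A=(X,m)$ be a non-zero algebra in $\cC$, not necessarily unital. Then $A$ is equivalent to a special $C^*$-Frobenius algebra if and only if it is separable.

More precisely, if $A$ is separable, there is a strictly positive $S\in\End(X)$ such that $A_S$ is special $C^*$-Frobenius and
\begin{equation}\label{eq:bound}
\|S\|\,\|S^{-1}\|\leq(\|m\|\,\|\delta\|)^{17}
\end{equation}
for every separability morphism $\delta$. If $A$ is also unital, then $A_S$ is a Q-system, and $X$ is rigid and self-conjugate.
\end{theo}

For the rest of the section, $A$ is separable and $\delta$ is a fixed separability morphism. We put
$$K:=\|m\|^2\|\delta\|^2\geq1,\qquad \mu:=m(m\otimes\one),\qquad \sigma:=(\delta\otimes\one)\delta,$$
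and we define two linear maps on $\fA=\End(X)$ by
$$\Phi(P):=\one\ast P\ast\one=\mu(\one\otimes P\otimes\one)\mu^*,\qquad E(P):=\mu(\one\otimes P\otimes\one)\sigma.$$
The map $\Phi$ is positive. The map $E$ is the usual average over a separable algebra, and it need not be positive. From $\one=m\delta\delta^*m^*$ we get
\begin{equation}\label{eq:mm}
\|\delta\|^{-2}\one\leq\one\ast\one\leq\|m\|^2\one.
\end{equation}
In particular, $\Phi(\one)$ is strictly positive.

The \textbf{center} of $A$ is
$$\fZ:=\{z\in\fA\mid zm=m(z\otimes\one)=m(\one\otimes z)\}.$$
It is a closed unital subalgebra of $\fA$. It is commutative, because $zz'm=m(z'\otimes z)=z'zm$ and $m$ is an epimorphism. For $z,z'\in\fZ$ and $P,Q\in\fA$ we have
\begin{equation}\label{eq:central}
(zPz'^*)\ast Q=z(P\ast Q)z'^*=P\ast(zQz'^*).
\end{equation}
We denote by $\Omega$ the character space of $\fZ$, and by $\hat z\in C(\Omega)$ the Gelfand transform of $z$.

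\begin{lem}\label{lem:center}
The map $E$ takes values in $\fZ$. It satisfies $E(\one)=\one$, $\|E\|\leq K$ and $E(zPz')=zE(P)z'$ for all $z,z'\in\fZ$ and $P\in\fA$. Consequently, the Gelfand transform is an algebra isomorphism of $\fZ$ onto $C(\Omega)$, and
\begin{equation}\label{eq:gelfand}
\|z\|\leq K^2\|\hat z\|_\infty\qquad\forall z\in\fZ.
\end{equation}
\end{lem}

\begin{proof}
Regard $X^{\otimes3}$ as a bimodule by multiplying on its outer factors. The morphisms $\sigma$, $\one\otimes P\otimes\one$ and $\mu$ are bimodule morphisms, the first by \eqref{eq:sep}. Hence $E(P)\in\fZ$. The equality $\mu\sigma=\one$ and the norm bound are clear. If $z\in\fZ$, then
$$\delta zm=(m\otimes\one)(z\otimes\delta)=(z\otimes\one)\delta m,$$
so $\delta z=(z\otimes\one)\delta$. In the same way, $\delta z=(\one\otimes z)\delta$. Therefore, $\sigma z=(\one\otimes z\otimes\one)\sigma$. Since also $z\mu=\mu(\one\otimes z\otimes\one)$, the map $E$ is $\fZ$-bimodular. The last statement follows from Proposition \ref{prop:commutative}.
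\end{proof}

For $\omega\in\Omega$, let $\Sigma_\omega$ be the weak$^*$ compact convex set of states $\varphi$ of $\fA$ such that $\varphi(zP)=\omega(z)\varphi(P)$ for all $z\in\fZ$ and $P\in\fA$. Taking adjoints, we see that
\begin{equation}\label{eq:local}
\varphi(zPz^*)=|\hat z(\omega)|^2\varphi(P)\qquad\forall\varphi\in\Sigma_\omega.
\end{equation}
The set $\Sigma_\omega$ is not empty. Indeed, the bounded functional $\omega\circ E$ vanishes on the closed right ideal of $\fA$ generated by $\ker\omega$, and it takes the value $1$ at $\one$. So this ideal is proper, and hence it is annihilated by a state. Any such state is in $\Sigma_\omega$.

The next lemma is the main step of the proof. It says that an element $\Phi(P)$, with $P\geq0$, is controlled from above and from below by one number at each point of $\Omega$.

\begin{lem}\label{lem:harnack}
Let $P\in\fA$ be positive, and put $h:=\Phi(P)$.
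\begin{itemize}
\item[(i)] If $\omega\in\Omega$ and $\varphi,\psi\in\Sigma_\omega$, then $\psi(h)\leq K^4\varphi(h)$.
\item[(ii)] For any choice of states $\varphi_\omega\in\Sigma_\omega$, $\omega\in\Omega$, we have
$$K^{-8}\inf_{\omega}\varphi_\omega(h)\,\one\;\leq\; h\;\leq\; K^8\sup_\omega\varphi_\omega(h)\,\one.$$
\end{itemize}
\end{lem}

\begin{proof}
Write $h=ff^*$, with $f:=\mu(\one\otimes P^{1/2}\otimes\one):X^{\otimes3}\to X$. We need the two identities
\begin{equation}\label{eq:fmodule}
\mu(\one\otimes f\otimes\one)=f(m\otimes\one\otimes m),\qquad \sigma f=(\one\otimes f\otimes\one)(\delta\otimes\one\otimes\delta).
\end{equation}
The first is associativity. For the second, \eqref{eq:sep} gives
$$\delta\mu=(\mu\otimes\one)(\one\otimes\one\otimes\delta)=(\one\otimes\mu)(\delta\otimes\one\otimes\one).$$
Hence $\sigma\mu=(\one\otimes\mu\otimes\one)(\delta\otimes\one\otimes\delta)$, and it remains to compose with $\one\otimes P^{1/2}\otimes\one$.

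For $t>0$, put
$$g:=f^*(h+t^2\one)^{-1},\qquad a:=E(fg)\in\fZ.$$
Since $x/(x+t^2)^2\leq1/(4t^2)$ for $x\geq0$, functional calculus gives $\|g\|\leq1/(2t)$ and $\|(\one-fg)f\|\leq t/2$. By \eqref{eq:fmodule},
\begin{align*}
a&=f\,(m\otimes\one\otimes m)(\one\otimes g\otimes\one)\sigma,\\
(\one-a)f&=\mu\big(\one\otimes(\one-fg)f\otimes\one\big)(\delta\otimes\one\otimes\delta).
\end{align*}
It follows that
\begin{equation}\label{eq:two}
aa^*\leq\frac{K^2}{4t^2}\,h,\qquad\|(\one-a)f\|\leq\frac{Kt}{2}.
\end{equation}
Applying \eqref{eq:local}, we obtain, for every $\omega\in\Omega$ and every $\varphi\in\Sigma_\omega$,
\begin{equation}\label{eq:twolocal}
|\hat a(\omega)|\leq\frac{K}{2t}\,\varphi(h)^{1/2},\qquad|1-\hat a(\omega)|\,\varphi(h)^{1/2}\leq\frac{Kt}{2}.
\end{equation}

To prove (i), take any $t>K\varphi(h)^{1/2}$. The first inequality in \eqref{eq:twolocal} gives $|\hat a(\omega)|\leq1/2$. The second one, applied to $\psi$, then gives $\psi(h)^{1/2}\leq Kt$. Now let $t$ decrease to $K\varphi(h)^{1/2}$.

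To prove (ii), suppose first that $c>0$ and $\varphi_\omega(h)\leq c^2$ for all $\omega$. Take $t=K^3c$. By \eqref{eq:twolocal} and \eqref{eq:gelfand}, $\|a\|\leq1/2$. Hence $\|(\one-a)^{-1}\|\leq2$, and \eqref{eq:two} gives $\|f\|\leq Kt=K^4c$. Thus $h\leq K^8c^2\one$.

Suppose next that $c>0$ and $\varphi_\omega(h)\geq c^2$ for all $\omega$. Take $t=K^{-3}c$. By \eqref{eq:twolocal} and \eqref{eq:gelfand}, $\|\one-a\|\leq1/2$. Hence $aa^*\geq\frac14\one$, and \eqref{eq:two} gives $h\geq t^2K^{-2}\one=K^{-8}c^2\one$.
\end{proof}

\begin{lem}\label{lem:eigenstates}
For every $\omega\in\Omega$ there is a unique $\varphi_\omega\in\Sigma_\omega$ such that $\varphi_\omega\circ\Phi=\lambda(\omega)\varphi_\omega$ for some $\lambda(\omega)>0$. The map $\omega\mapsto\varphi_\omega$ is weak$^*$ continuous, and $\lambda$ is continuous.
\end{lem}

\begin{proof}
By \eqref{eq:central} and the strict positivity of $\Phi(\one)$, the formula $\varphi\mapsto\varphi(\Phi(\one))^{-1}\varphi\circ\Phi$ defines a weak$^*$ continuous map from $\Sigma_\omega$ to itself. It has a fixed point by the Schauder--Tychonoff theorem.

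Let $\varphi,\psi\in\Sigma_\omega$ be eigenstates, with eigenvalues $\alpha,\beta>0$. By Lemma \ref{lem:harnack}(i), $\alpha\varphi\geq K^{-4}\beta\psi$. Thus every eigenstate in $\Sigma_\omega$ dominates a positive multiple of every other one. Evaluating at $\Phi^n(\one)$ and letting $n\to\infty$ gives $\alpha\geq\beta$, and so $\alpha=\beta$ by symmetry. Let $s\leq1$ be the largest number such that $\varphi-s\psi\geq0$. If $s<1$, then $(\varphi-s\psi)/(1-s)$ is again an eigenstate in $\Sigma_\omega$. It dominates a positive multiple of $\psi$, contradicting the choice of $s$. Hence $\varphi-\psi$ is positive and vanishes at $\one$, so $\varphi=\psi$.

The graph of $\omega\mapsto\varphi_\omega$ is the set of pairs $(\omega,\varphi)$ such that
$$\varphi(zP)=\omega(z)\varphi(P),\qquad\varphi(\Phi(P))=\varphi(\Phi(\one))\varphi(P)\qquad\forall z\in\fZ,\ \forall P\in\fA.$$
This set is closed in the product of $\Omega$ with the compact state space of $\fA$. Hence the map is continuous, and so is $\lambda(\omega)=\varphi_\omega(\Phi(\one))$.
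\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
An algebra equivalent to a special $C^*$-Frobenius algebra is separable by definition. For the converse, we keep the notation above and construct a strictly positive solution of $T\ast T=T$.

\textit{First step:} we normalize $\Phi$. By Lemma \ref{lem:eigenstates}, the formula $N(P)(\omega):=\varphi_\omega(P)$ defines a unital positive linear map $N:\fA\to C(\Omega)$ with $N(\Phi(P))=\lambda N(P)$. By Lemma \ref{lem:center}, there is a unique $r\in\fZ$ with $\hat r=\lambda^{-1/2}$. Put
$$\Psi(P):=r\Phi(P)r^*=\Phi(rPr^*).$$
Then $\Psi$ is positive, and $N\circ\Psi=N$ by \eqref{eq:local}. Lemma \ref{lem:harnack}(ii), applied to $rPr^*$, gives
\begin{equation}\label{eq:doeblin}
K^{-8}\min N(P)\,\one\leq\Psi(P)\leq K^8\max N(P)\,\one\qquad\forall P\geq0.
\end{equation}

\textit{Second step:} we show that, with $\theta:=1-K^{-16}<1$,
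\begin{equation}\label{eq:gap}
\|\Psi^n(\Delta)\|\leq K^8\theta^n\|\Delta\|\qquad\text{if }\Delta=\Delta^*,\ N(\Delta)=0,\ n\geq1.
\end{equation}
Put $T_n:=\Psi^n(\one)$. Then $N(T_n)=1$, and $T_n\leq K^8\one$ by \eqref{eq:doeblin}. Suppose that $\pm\Psi^n(\Delta)\leq sT_n$ for some $n\geq0$ and $s\geq0$. The two positive elements $sT_n\mp\Psi^n(\Delta)$ are mapped by $N$ to the constant $s$. So \eqref{eq:doeblin} gives
$$sT_{n+1}\mp\Psi^{n+1}(\Delta)\geq K^{-8}s\one\geq K^{-16}sT_{n+1},$$
that is, $\pm\Psi^{n+1}(\Delta)\leq\theta sT_{n+1}$. Starting from $n=0$ and $s=\|\Delta\|$, we obtain \eqref{eq:gap} by induction.

\textit{Third step:} we construct $T$. Put $U:=r(\one\ast\one)r^*$, and let $U_n$ be the convolution of $n$ copies of $U$. By \eqref{eq:central}, $U_n=r^n(\one\ast\cdots\ast\one)(r^*)^n$, with $2n$ copies of $\one$. Hence $U_{n+1}=\Psi(U_n)$. Applying \eqref{eq:gap} to $\Delta=\Psi(U)-U$, we see that the sequence $(U_n)$ converges in norm. Let $T$ be its limit. Since $U_n\ast U_n=U_{2n}$, we have
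$$T\ast T=T.$$
Convolving \eqref{eq:mm} with $\one$ and applying $N$ gives
$$\|\delta\|^{-2}N(\one\ast\one)\leq\lambda\leq\|m\|^2N(\one\ast\one).$$
Thus $N(U_n)=N(U)=\lambda^{-1}N(\one\ast\one)$ takes its values between $\|m\|^{-2}$ and $\|\delta\|^2$. By \eqref{eq:doeblin},
\begin{equation}\label{eq:Tbound}
K^{-8}\|m\|^{-2}\one\leq T\leq K^8\|\delta\|^2\one.
\end{equation}

\textit{Fourth step:} we conclude. Put $S:=T^{1/2}$. The algebra $A_S$ is separable, and $m_Sm_S^*=\one$ by \eqref{eq:idempotent}. So it is special $C^*$-Frobenius by Lemma \ref{lem:frobenius}. By \eqref{eq:Tbound}, $\|T\|\|T^{-1}\|\leq K^{17}$, which is \eqref{eq:bound}. The definitions of $\fZ$, $\Sigma_\omega$, $\varphi_\omega$, $r$ and $T$ do not involve $\delta$, so the same $S$ works for every $\delta$. Finally, if $A$ has a unit $\iota$, then $\iota_S:=S^{-1}\iota$ is a unit of $A_S$. By the Frobenius relations, $\iota_S^*m_S$ and $m_S^*\iota_S$ solve the conjugate equations for $\overline X=X$.
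\end{proof}

We end this section with two remarks.

\begin{rem}
There is a converse to \eqref{eq:bound}. If $A_S$ is special $C^*$-Frobenius for some invertible $S$, then $\delta:=(S\otimes S)m_S^*S^{-1}$ is a separability morphism for $A$, and $\|m\|\|\delta\|\leq(\|S\|\|S^{-1}\|)^3$. So the least condition number of a unitarization and the least value of $\|m\|\|\delta\|$ are each bounded by a fixed power of the other. We do not claim that the exponent $17$ is optimal.
\end{rem}

\begin{rem}
The automatic rigidity of $X$ depends on the $C^*$ structure. For example, the field $\C(t)$ is a separable unital algebra in the category of $\C[t]$-modules, but it is not a rigid object. A related finiteness theorem, for operator algebras with a diagonal in the Haagerup tensor product, is due to Paulsen and Smith \cite{PS02}.
\end{rem}

\section{The space of unitarizations}\label{sec:uniqueness}

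For a separable algebra $A=(X,m)$, let $\cQ(A)$ be the set of strictly positive $T\in\fA$ such that $T\ast T=T$, with the norm topology. By \eqref{eq:idempotent} and Lemma \ref{lem:frobenius}, an equivalence $S$ from an algebra $B$ to $A$ has $SS^*\in\cQ(A)$ exactly when $B$ is special $C^*$-Frobenius. Two such equivalences give the same element of $\cQ(A)$ exactly when they differ by a unitary equivalence. Thus $\cQ(A)$ is the space of unitarizations of $A$.

The map $T\mapsto STS^*$ is a homeomorphism from $\cQ(A_S)$ onto $\cQ(A)$. By Theorem \ref{theo:main}, it is therefore enough to describe $\cQ(A)$ when $A$ is special $C^*$-Frobenius. We write
$$\fA_R:=\{x\in\fA\mid xm=m(x\otimes\one)\},\qquad\fA_L:=\{y\in\fA\mid ym=m(\one\otimes y)\}$$
for the algebras of right and left module endomorphisms of $X$.

\begin{theo}\label{theo:uniqueness}
Let $A=(X,m)$ be a special $C^*$-Frobenius algebra in a $C^*$-tensor category.
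\begin{itemize}
\item[(i)] $\cQ(A)$ consists of the products $xy$, where $x\in\fA_R$ and $y\in\fA_L$ are strictly positive and $y\ast x=\one$.
\item[(ii)] $\cQ(A)$ is contractible.
\item[(iii)] Every equivalence from a special $C^*$-Frobenius algebra to $A$ is unitary if and only if $\fA_L=\fA_R$. This is the case if $A$ is haploid, or if $A$ is commutative with respect to a braiding.
\end{itemize}
\end{theo}

\begin{proof}
By the Frobenius relations, $P\ast\one\in\fA_R$ and $\one\ast P\in\fA_L$ for all $P\in\fA$. For $x\in\fA_R$ and $y\in\fA_L$ we have $xym=m(x\otimes y)=yxm$, and
\begin{equation}\label{eq:pull}
(xP)\ast(yQ)=xy(P\ast Q)\qquad\forall P,Q\in\fA.
\end{equation}
Since $\one\ast\one=\one$, it follows that $\fA_R=\fA\ast\one$ and $\fA_L=\one\ast\fA$. So these are commuting $C^*$-subalgebras of $\fA$. Their intersection is $\fZ$, and $\Phi$ maps $\fA$ into $\fZ$.

For strictly positive $P\in\fA$, put
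$$\rho(P):=\Phi(P\ast P)^{-1}(P\ast\one)(\one\ast P)=\Phi(P\ast P)^{-1}(P\ast\one\ast P).$$
This is a product of three commuting strictly positive elements, and it depends continuously on $P$. Moreover,
$$(P\ast\one\ast P)\ast(P\ast\one\ast P)=P\ast\Phi(P\ast P)\ast P=\Phi(P\ast P)(P\ast\one\ast P).$$
Hence $\rho(P)\in\cQ(A)$.

We claim that $\rho(T)=T$ for $T\in\cQ(A)$. Put $S:=T^{1/2}$. The algebra $A_S$ is special $C^*$-Frobenius, so its two-sided convolution takes values in its center $S^{-1}\fZ S$. The value of this convolution at $T^{-1}$ is $S^{-1}(T\ast\one\ast T)S^{-1}$. Therefore, $T\ast\one\ast T=zT$ for some $z\in\fZ$. Applying $\Phi$ gives $\Phi(T)^2=z\Phi(T)$. Hence $z=\Phi(T)=\Phi(T\ast T)$, which proves the claim.

Thus $\cQ(A)$ is a retract of the convex set of strictly positive elements, and (ii) follows. The claim also shows that every $T\in\cQ(A)$ is a product $xy$ of strictly positive elements of $\fA_R$ and $\fA_L$. By \eqref{eq:pull}, any such product satisfies $(xy)\ast(xy)=xy(y\ast x)$. This gives (i).

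Every equivalence as in (iii) is unitary if and only if $\cQ(A)=\{\one\}$. If $\fA_L=\fA_R$, then any $T\in\cQ(A)$ lies in $\fZ$ by (i). So $T=T\ast T=T^2$ and $T=\one$. Conversely, suppose that $\cQ(A)=\{\one\}$. If $x\in\fA_R$ is strictly positive, then $\one=\rho(x)=\Phi(x\ast x)^{-1}x\Phi(x)$, so $x\in\fZ$. Hence $\fA_R=\fZ$, and likewise $\fA_L=\fZ$.

If $A$ is haploid, then every $x\in\fA_R$ equals $m(x\iota\otimes\one)$ and so is a scalar, and similarly for $\fA_L$. If $mb=m$ for the self-braiding $b$ of $X$, then $xm=m(x\otimes\one)b=m(\one\otimes x)$ for $x\in\fA_R$. Thus $\fA_R\subset\fA_L$, and the reverse inclusion is proved in the same way.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Algebras without nilpotent ideals}

In this subsection, $\cC$ has direct sums and subobjects, and $\End(\id_\cC)$ is finite dimensional. The rigid objects then form a semisimple category with finite dimensional morphism spaces \cite{LR97}, \cite[Proposition 8.16]{GL19}. This category has a unitary pivotal structure \cite{Pen20}. Composing the right pivotal traces with a faithful state of $\End(\id_\cC)$, we obtain faithful positive traces $\Tr_Y$ on the algebras $\End(Y)$. They satisfy
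\begin{equation}\label{eq:partial}
\Tr_{Y\otimes X}(G)=\Tr_Y\big((\one_Y\otimes R^*)(G\otimes\one_{\overline X})(\one_Y\otimes R)\big),
\end{equation}
where $R:\id_\cC\to X\otimes\overline X$ is the coevaluation.

Let $A=(X,m)$ be a unital algebra with $X$ rigid. The product $IJ$ of two subobjects of $X$ is the image of $I\otimes J$ under $m$. This product is associative, and ideals and nilpotency are defined from it as usual. For fusion categories, the following theorem can be obtained by combining \cite{GYZ24} with \cite{CSZ25} and \cite[Remark 2.7]{HPT16}. Here there may be infinitely many simple objects; see \cite{CS26} for related questions in general tensor categories. The proof adapts the classical trace form argument.

\begin{theo}\label{theo:wedderburn}
A unital algebra $A=(X,m)$ in $\cC$ is equivalent to a Q-system if and only if $X$ is rigid and $A$ has no non-zero nilpotent ideal.
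\end{theo}

\begin{proof}
Suppose that $A$ is equivalent to a Q-system. Then $X$ is rigid and $A$ has a separability morphism $\delta$. Let $v:I\to X$ be the isometric inclusion of an ideal. The morphism
$$\delta v=(m\otimes\one)(v\otimes\delta\iota)=(\one\otimes m)(\delta\iota\otimes v)$$
factors through both $I\otimes X$ and $X\otimes I$, hence through $I\otimes I$. As $v=m\delta v$, we get $I=I^2$. So no non-zero ideal is nilpotent.

For the converse, put $\tau:=R^*(m\otimes\one_{\overline X})(\one\otimes R):X\to\id_\cC$.

\textit{First step:} we show that $\tau$ does not vanish on a non-zero subobject $M$ with $M^2=M$. Let $v:M\to X$ be the isometric inclusion, and put $n:=v^*m(v\otimes v)$. For $w:M\to M\otimes M$, define
$$G_w:=\big(\one_M\otimes m(v\otimes\one)\big)(w\otimes\one)\in\End(M\otimes X).$$
By associativity, $G_wG_{w'}=G_{w''}$ with $w''=(\one_M\otimes n)(w\otimes\one_M)w'$. By \eqref{eq:partial},
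$$\Tr_{M\otimes X}(G_w)=\Tr_M\big((\one_M\otimes\tau v)w\big).$$
If $\tau v=0$, then all positive powers of every $G_w$ have trace zero, so every $G_w$ is nilpotent. But $n$ has a right inverse $w$, and for this choice $m(v\otimes\one)G_w=m(v\otimes\one)\neq0$. This is a contradiction.

\textit{Second step:} we decompose $A$. For a subobject $I$ of $X$, let $I^\perp$ be the largest subobject such that $\tau$ vanishes on $I^\perp I$. It is the kernel of the morphism $X\to\overline I$ corresponding to the restriction of $\tau m$ to $X\otimes I$. So the lengths of $I$ and $I^\perp$ add up to at least the length of $X$.

The subobject $X^\perp$ is a right ideal on which $\tau$ vanishes. Its powers decrease to a subobject $M$ with $M^2=M$, and $M=0$ by the first step. Thus $X^\perp$ is nilpotent, and so is the ideal $XX^\perp$. Hence $X^\perp=0$.

Now let $I$ be an ideal. Then $I^\perp I\subset X^\perp=0$. So $I^\perp$ is the left annihilator of $I$, which is an ideal. The ideal $I\cap I^\perp$ has square zero, so it is zero. By counting lengths, $X$ is the (not necessarily orthogonal) direct sum of the ideals $I$ and $I^\perp$. By induction on the length, $A$ is equivalent to a finite direct sum of simple unital algebras. Since direct sums of Q-systems are Q-systems, we may assume that $A$ is simple.

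\textit{Third step:} we unitarize a simple algebra. If $P\geq0$ is non-zero, the image of $\mu(\one\otimes P^{1/2}\otimes\one)$ is a non-zero ideal, hence all of $X$. Thus $\Phi(P)=\one\ast P\ast\one$ is strictly positive. By the Perron--Frobenius theorem for finite dimensional $C^*$-algebras \cite[Theorems 2.3 and 2.4]{EH78}, $\Phi$ has a strictly positive eigenvector $T$, and all its positive eigenvectors are multiples of $T$. The elements $\one\ast T$ and $T\ast\one$ are strictly positive eigenvectors, so they are multiples of $T$. Then $T\ast T$ is a strictly positive eigenvector too, because $\Phi(T\ast T)=(\one\ast T)\ast(T\ast\one)$. After rescaling, $T\ast T=T$. We conclude by \eqref{eq:idempotent} and Lemma \ref{lem:frobenius}.
\end{proof}

\begin{rem}
Suppose that $\id_\cC$ is simple and that $A$ is haploid and rigid in the sense of \cite{CGGH23}. This means that $\iota^*m$ is the evaluation of a duality. If $v:I\to X$ is the inclusion of a non-zero ideal, then $\iota^*m(v\otimes\one)\neq0$, and so $\iota^*v\neq0$. Hence $vv^*\iota$ is a non-zero multiple of $\iota$, and $I=X$. Thus $A$ is simple, and we recover the unitarization in \cite[Theorem 3.2]{CGGH23}. Both the non-unitarizable algebras in \cite[Examples 3.11 and 3.12]{CGGH23} have a non-zero ideal of square zero.
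\end{rem}

\subsection{Q-system completion}

Let $\fB$ be a $C^*$-2-category whose categories of 1-morphisms have direct sums and subobjects. The 2-category $\Sep(\fB)$ has as objects the separable unital algebras in the tensor categories $\fB(b,b)$. Its 1-morphisms are the unital bimodules, and its 2-morphisms are the bimodule morphisms. It is the idempotent completion of $\fB$ in the sense of \cite{DR18}, and it does not depend on the involution. The Q-system completion $\QSys(\fB)$ of \cite{CHJP22} is obtained by keeping only the Q-systems, and only the bimodules whose two actions are coisometries satisfying the Frobenius relations.

\begin{cor}\label{cor:completion}
The forgetful 2-functor $\QSys(\fB)\to\Sep(\fB)$ is a biequivalence.
\end{cor}

\begin{proof}
It is bijective on 2-morphisms by definition, and essentially surjective on objects by Theorem \ref{theo:main}. For 1-morphisms we use the argument of \cite[Lemma 3.22]{BKLR15}. Let $Y$ be a unital bimodule over Q-systems $(X,m)$ and $(X',m')$, with left action $\ell$ and two-sided action $w:X\otimes Y\otimes X'\to Y$. Since $w$ has a right inverse, $h:=ww^*$ is strictly positive. From $\ell(\one\otimes w)=w(m\otimes\one_Y\otimes\one_{X'})$ and $mm^*=\one$ we get $\ell(\one\otimes h)\ell^*=h$. Hence $h^{-1/2}\ell(\one\otimes h^{1/2})$ is a coisometry. The same $h$ works for the right action. The Frobenius relations follow from Lemma \ref{lem:frobenius} and its mirror image, whose proofs apply unchanged in a 2-category.
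\end{proof}

For example, the 2-category of unital $C^*$-algebras and right correspondences is Q-system complete \cite[Theorem A]{CHJP22}. By Corollary \ref{cor:completion}, it is also idempotent complete in the purely algebraic sense of \cite{DR18}.

\subsection{Tensor functors from unitary fusion categories}

By a \textbf{tensor functor} $\cF\to\cC$ we mean a linear functor $F$, together with natural isomorphisms $J_{x,y}:F(x)\otimes F(y)\to F(x\otimes y)$ and an isomorphism $J_0:\id_\cC\to F(\id_\cF)$ satisfying the usual axioms. It is \textbf{unitary} if $F$ preserves adjoints and $J$, $J_0$ are unitary.

\begin{theo}\label{theo:functors}
Let $\cF$ be a unitary fusion category and $\cC$ be any $C^*$-tensor category. Then every tensor functor $\cF\to\cC$ is monoidally isomorphic to a unitary one. The latter is unique up to unitary monoidal isomorphism.
\end{theo}

\begin{proof}
Any family of invertible elements $\eta_x\in\End(F(x))$ gives a monoidally isomorphic tensor functor. It sends $f:x\to y$ to $\eta_y^{-1}F(f)\eta_x$, and its tensorator is $\eta_{x\otimes y}^{-1}J_{x,y}(\eta_x\otimes\eta_y)$. We refer to this as deforming by $\eta$. Let $\Irr$ be a set of representatives of the simple objects of $\cF$, containing $e:=\id_\cF$.

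\textit{First step:} we make $F$ preserve adjoints. For each object $y$, choose isometries $v_i:x_i\to y$ with $x_i\in\Irr$ and $\sum_iv_iv_i^*=\one_y$. Put $H_y:=\sum_iF(v_i)F(v_i)^*$. Then $H_y$ is strictly positive, $H_x=\one_{F(x)}$ for $x\in\Irr$, and $F(v_i^*)H_y=F(v_i)^*$. So after deforming by $H^{1/2}$ we have $F(v_i^*)=F(v_i)^*$. As the $v_i$ and their adjoints generate $\cF$, the functor $F$ now preserves adjoints.

\textit{Second step:} we apply Theorem \ref{theo:main}. Let $\cC\boxtimes\cF^{\mathrm{op}}$ be the $C^*$-tensor category of finite formal direct sums of pairs $Y\boxtimes x$, with
$$\Hom(Y\boxtimes x,Y'\boxtimes x'):=\Hom_\cC(Y,Y')\otimes\Hom_\cF(x',x).$$
For $x,y,z\in\Irr$, put $c_{xyz}:=\big(d(x)d(y)/(d(z)\dim\cF)\big)^{1/2}$. In the sums below, $x,y,z$ run over $\Irr$, and $v$ runs over an orthonormal basis of isometries $z\to x\otimes y$. The object $\bigoplus_xx\boxtimes x$ with multiplication $\sum c_{xyz}\,v^*\boxtimes v$ is the Longo--Rehren Q-system in $\cF\boxtimes\cF^{\mathrm{op}}$, see \cite{LR95,Mue03}. Its image under $F\boxtimes\id$ is the unital algebra $X:=\bigoplus_xF(x)\boxtimes x$, with multiplication and separability morphism
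$$m:=\sum c_{xyz}\,F(v^*)J_{x,y}\boxtimes v,\qquad\delta:=\sum c_{xyz}\,J_{x,y}^{-1}F(v)\boxtimes v^*.$$
Moreover, $\delta$ has a counit $\varepsilon$.

An invertible $S\in\End(X)$ is a family of invertible elements $S_x\in\End(F(x))$, $x\in\Irr$, and it extends to a natural automorphism of $F$. Deforming by it leaves $F$ unchanged and replaces $m$ by $m_S$. By Theorem \ref{theo:main}, we may therefore assume that $(X,m)$ is a Q-system.

\textit{Third step:} we compare the two separability morphisms $m^*$ and $\delta$. By \eqref{eq:sep},
$$(\one\otimes\delta)m^*m=(\one\otimes m\otimes\one)(m^*\otimes\delta)=(m^*\otimes\one)\delta m.$$
Cancelling $m$ and applying $\one\otimes\varepsilon\otimes\one$ gives $m^*=(L\otimes\one)\delta$, where $L:=(\one\otimes\varepsilon)m^*$. Since $L$ is a left module morphism, $L=m(\one\otimes L\iota)$. Now $L\iota$ takes values in the summand $F(e)\boxtimes e$, and so it is given by $J_0$ composed with an element of $\End(\id_\cC)$. Hence there is $a\in\End(\id_\cC)$ such that $L$ acts on $F(x)\boxtimes x$ by $\one_{F(x)}\otimes a$, for all $x$.

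Comparing the coefficients of $v^*$ in $m^*=(L\otimes\one)\delta$, we find
$$J_{x,y}^*F(v)=(\one_{F(x)}\otimes a\otimes\one_{F(y)})J_{x,y}^{-1}F(v).$$
Composing with $F(v^*)$ and summing over $z$ and $v$ gives
$$J_{x,y}^*J_{x,y}=\one_{F(x)}\otimes a\otimes\one_{F(y)}.$$
By naturality, this holds for all objects $x,y$. As $F(e)$ is unitarily isomorphic to $\id_\cC$, the case $x=y=e$ shows that $a$ is strictly positive. Deforming by the natural automorphism $\eta_x:=\one_{F(x)}\otimes a^{-1/2}$ replaces $J_{x,y}$ by $J_{x,y}(\one_{F(x)}\otimes a^{-1/2}\otimes\one_{F(y)})$, which is unitary. Then $J_0\otimes\one_{F(e)}=J_{e,e}^{-1}$ is unitary, and so is $J_0$.

Uniqueness follows by polar decomposition, as in \cite{Reu23}. If $\eta$ is a monoidal isomorphism between unitary tensor functors, then $\eta^*\eta$ is a monoidal automorphism, and so is its positive square root $|\eta|$. Thus $\eta|\eta|^{-1}$ is a unitary monoidal isomorphism.
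\end{proof}

\begin{rem}
When $\cC$ is a unitary fusion category and $F$ is an equivalence, Theorem \ref{theo:functors} is \cite[Theorem 1]{Reu23}. When $\cC$ consists of the $*$-endofunctors of a finite semisimple $C^*$-category, it gives the unitarizability of module categories in \cite[Corollary 3.8]{CGGH23}. Taking $\cC$ to be the correspondences over an arbitrary $C^*$-algebra, we see that every action of $\cF$ with invertible adjointable tensorators is equivalent to a unitary action. The finiteness of $\cF$ cannot be dropped, see \cite{Reu23} for examples arising from $H^2(G,\mathbb{R}_{>0})$ with $G$ an infinite group.
\end{rem}

\appendix
\section{On commutative subalgebras with a bimodule projection}

The proposition below should be compared with the theorem of Marcoux and Popov that abelian amenable operator algebras are similar to $C^*$-algebras \cite{MP16}. As in their work, we first bound the norm by the spectral radius. Our hypothesis is different and allows a direct proof.

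\begin{prop}\label{prop:commutative}
Let $\fA$ be a unital $C^*$-algebra and $\fZ\subset\fA$ be a closed commutative subalgebra containing $\one$, with character space $\Omega$. Suppose that there is a $\fZ$-bimodule map $E:\fA\to\fZ$ with $E(\one)=\one$ and $\|E\|\leq K$. Then the Gelfand transform maps $\fZ$ onto $C(\Omega)$, and $\|z\|\leq K^2\|\hat z\|_\infty$ for all $z\in\fZ$.
\end{prop}

\begin{proof}
For $u\in\fZ$, put $a:=E\big(u^*(\one+uu^*)^{-1}\big)$ and $b:=E\big((\one+uu^*)^{-1}\big)$. Then $bu=E\big((\one+uu^*)^{-1}u\big)$. By functional calculus,
\begin{equation}\label{eq:ab}
ua+b=\one,\qquad\|a\|\leq K/2,\qquad\|bu\|\leq K/2,\qquad\|b\|\leq K.
\end{equation}
Hence $u=u^2a+bu$, and $\|u\|\leq\frac K2(\|u^2\|+1)$. Taking $u=tz$ and optimizing over $t>0$ gives $\|z\|\leq K\|z^2\|^{1/2}$. By iteration, $\|z\|\leq K^2\|z^{2^n}\|^{1/2^n}$ for all $n$. The spectral radius formula now gives $\|z\|\leq K^2\|\hat z\|_\infty$.

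It follows that the range $\widehat\fZ$ of the Gelfand transform is a closed unital subalgebra of $C(\Omega)$, and it separates points. By the Stone--Weierstrass theorem, it is enough to show that $x:=\operatorname{Re}\hat z$ belongs to $\widehat\fZ$ for every $z\in\fZ$. After a real affine change of $z$, we may assume that $0\leq x\leq1$.

Fix an integer $n\geq1$ and a number $t>0$. For $k=1,\dots,n$, let $b_k$ be the element $b$ associated with $u=\exp\big(t(z-\frac kn\one)\big)$. By \eqref{eq:ab},
$$|\hat b_k|\leq K,\qquad|\hat b_k|\leq\tfrac K2e^{-t(x-k/n)},\qquad|1-\hat b_k|\leq\tfrac K2e^{t(x-k/n)}.$$
Let $\chi_k$ be the characteristic function of the set $\{x\geq k/n\}$. Then $|1-\hat b_k-\chi_k|$ is at most $K+1$ everywhere, and at most $\frac K2e^{-t/(2n)}$ at the points where $|x-k/n|\geq1/(2n)$. At each point of $\Omega$, the last condition fails for at most one $k$. Since $|x-\frac1n\sum_k\chi_k|\leq\frac1n$, we obtain
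$$\Big\|x-\frac1n\sum_{k=1}^n(1-\hat b_k)\Big\|_\infty\leq\frac{K+2}{n}+\frac K2e^{-t/(2n)}.$$
Letting $t\to\infty$ and then $n\to\infty$ shows that $x\in\widehat\fZ$.
\end{proof}

\end{document}
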